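# A short proof of the weighted sink-sequence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crew and Zhang expressed certain sums of $e$-coefficients of a vertex-weighted chromatic symmetric function as signed counts of acyclic orientations, generalizing Stanley's theorem on sink sequences. We prove their theorem by extracting one coefficient and making one substitution. The only outside fact used is that the $e_\lambda$ form a basis of the symmetric functions. As a by-product, we prove their two-column conjecture for unweighted claw-free graphs and show that it fails for weighted graphs.

## 1. Previous results and what is new

Write the chromatic symmetric function of a graph as $X_G=\sum c_\lambda e_\lambda$.

- Stanley's *sink theorem* [9, Theorem 3.3] says that the sum of the $c_\lambda$ over partitions with $j$ parts counts the acyclic orientations with $j$ sinks. Other proofs appear in [1, 6]. Crew and Spirkl [3, Theorem 8] extended it to weighted graphs.
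- Stanley's *sink-sequence theorem* [9, Theorem 3.4 and erratum] prescribes several columns of $\lambda$, for unweighted graphs. Its proof uses $P$-partitions and a specially constructed functional on quasisymmetric functions.
- Crew and Zhang [5, §3.3] proved the common generalization, Theorem 1 below.

The proof in [5] is the only earlier proof of Theorem 1 that I know. It is a deletion–contraction induction on the number of non-edges. Its base case uses the weighted sink theorem and two lemmas on the transition matrix from the $m$-basis to the $e$-basis. Its inductive step has eight cases.

**What is new** is the direct proof of Theorem 1 in Section 3. It uses no deletion–contraction, quasisymmetric functions or case analysis. It does not assume either sink theorem: the empty choice of $\mu$ proves them too. The main step, Lemma 2, is an identity for the individual coefficients in the sums concerned. Section 4, on the conjecture of [5], is also new to my knowledge and is not needed for Theorem 1.

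**Sources of the ingredients.** Lemma 2 rests on the classical triangularity between the $e$- and $m$-bases, which is applied to $X_G$ in [5, 7]. Column removal for a single $m_\lambda$ appears in the base case of [5]. Lemma 3 is equivalent to the weighted sink theorem and is a special case of the plethystic formula of [4]. We prove it from scratch by the familiar inclusion–exclusion over sinks (compare [2]), recovering Stanley's evaluation of $\chi(-1)$ [8] along the way. That maximality forces whole layers to be removed is also observed in [5].

## 2. The theorem

Let $G$ be a finite graph with vertex set $V$. Loops and multiple edges are allowed. The vertices carry pairwise disjoint, finite, nonempty sets $\omega(v)$ of *labels*. Put $w(v)=|\omega(v)|$ and $w(U)=\sum_{v\in U}w(v)$, and let $n=|V|$ and $d=w(V)$. Induced subgraphs inherit the labels. Define
$$X_G=\sum_{\kappa}\prod_{v\in V}x_{\kappa(v)}^{w(v)}=\sum_{\lambda\vdash d}c_\lambda e_\lambda ,$$
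where $\kappa$ runs over the proper colourings by positive integers.

**Partitions.** Partitions are padded with zeros, and $\lambda'$ is the conjugate of $\lambda$. Fix a partition $\mu=(\mu_1,\dots,\mu_\ell)$ of $r\le d$, and put $r_i=\mu_1+\dots+\mu_i$. Let $\sigma_{\mu,j}$ be the sum of the $c_\lambda$ for which $\lambda'$ begins with $(\mu_1,\dots,\mu_\ell,j)$.

A partition is *allowable* if its parts are the weights of pairwise disjoint stable sets of $G$. Say that $\nu$ *exceeds* $\mu$ if $\nu_1+\dots+\nu_i\ge r_i$ for all $i\le\ell$, with at least one inequality strict. Call $\mu$ *maximal* if no allowable partition exceeds it. This is the definition in [5], where "$\mu$ partially dominates $\nu$" means that $\nu$ does not exceed $\mu$. A maximal partition need not be allowable.

**Layers.** For an acyclic orientation $\gamma$, let $L_1=\operatorname{Sink}(\gamma)$ be its set of sinks, and let $L_i$ be the set of sinks after $L_1,\dots,L_{i-1}$ have been deleted. The *layers* $L_i$ are disjoint stable sets.

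**Weight maps.** A *$\gamma$-admissible $(\ell+1)$-step weight map* $S$ records $\ell+1$ rounds of the following process. In round $i$, remove a nonempty set $S(v)_i$ of the remaining labels from each current sink $v$, and nothing from the other vertices. Then delete the vertices that have no labels left. The *weight sequence* of $S$ lists the number of labels removed in each round.

**Theorem 1 (Crew–Zhang).** *If $\mu$ is maximal, then for every $j\ge0$,*
$$\sigma_{\mu,j}=(-1)^{d-n}\sum_{(\gamma,S)}(-1)^{\,r+j-|L_1|-\dots-|L_{\ell+1}|}. \tag{1}$$
*The sum is over acyclic orientations $\gamma$ of $G$ and $\gamma$-admissible $(\ell+1)$-step weight maps $S$ with weight sequence $(\mu_1,\dots,\mu_\ell,j)$.*

## 3. The proof

Assume that $\mu$ is maximal. Let $\mathcal A$ be the set of tuples $A=(A_1,\dots,A_\ell)$ of disjoint stable sets with $w(A_i)=\mu_i$. Write $G-A$ for the graph left after deleting these sets, and $|A|$ for the number of vertices deleted. Let $\bar\lambda$ be $\lambda$ with its first $\ell$ columns removed.

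### Extracting a coefficient

**Lemma 2.**
$$\sum_{\lambda'\text{ begins with }\mu}c_\lambda\, e_{\bar\lambda}=\sum_{A\in\mathcal A}X_{G-A}.$$

*Proof.* The function $e_\lambda$ enumerates the fillings of the diagram of $\lambda$ by positive integers that increase strictly along rows. Entries $\le i$ lie in the first $i$ columns, so every monomial $x^\alpha$ of $e_\lambda$ satisfies
$$\alpha_1+\dots+\alpha_i\le\lambda'_1+\dots+\lambda'_i\qquad\text{for all } i. \tag{2}$$
Equality holds for all $i\le k$ exactly when column $i$ is filled with $i$'s for all $i\le k$. In particular, $x^{\lambda'}$ has coefficient $1$ in $e_\lambda$.

We claim that $c_\lambda=0$ whenever $\lambda'$ exceeds $\mu$. Otherwise, take a counterexample with $\lambda'$ lexicographically largest. If $x^{\lambda'}$ occurs in $e_\nu$ with $\nu\ne\lambda$, then by (2) the partition $\nu'$ exceeds $\mu$ and is lexicographically larger than $\lambda'$, so $c_\nu=0$. Hence $x^{\lambda'}$ has coefficient $c_\lambda\neq0$ in $X_G$. This makes $\lambda'$ allowable, contradicting maximality.

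Now take the coefficient of $x_1^{\mu_1}\cdots x_\ell^{\mu_\ell}$ in $X_G$, as a function of the remaining variables. Choosing the first $\ell$ colour classes shows that it is $\sum_A X_{G-A}$. On the other hand, by (2) and the claim, a nonzero term $c_\lambda e_\lambda$ contributes only if $\lambda'$ begins with $\mu$. The first $\ell$ columns of the filling are then forced, and the other columns give $c_\lambda e_{\bar\lambda}$. ∎

### Making a substitution

For a symmetric function $f$, let $f(q,1^m)$ be its value when one variable is $q$, another $m$ variables are $1$, and the rest are $0$. This is a polynomial in $q$ and $m$, because $e_k(q,1^m)=\binom mk+q\binom m{k-1}$. Let $\Phi(f)$ be its value at $m=-1$. Then $\Phi$ is a ring homomorphism, and
$$\Phi(e_k)=(-1)^k(1-q)\qquad(k\ge1). \tag{3}$$

**Lemma 3.** *For every weighted graph $H$,*
$$\Phi(X_H)=(-1)^{|V(H)|}\sum_{\delta}\ \prod_{v\in\operatorname{Sink}(\delta)}\bigl(1-q^{w(v)}\bigr),$$
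*where $\delta$ runs over the acyclic orientations of $H$.*

*Proof.* Let $\chi_H$ be the chromatic polynomial and $a(H)$ the number of acyclic orientations. Below, $I$ runs over the stable sets of $H$. Choosing the colour class of the variable $q$ gives
$$\Phi(X_H)=\sum_I q^{w(I)}\chi_{H-I}(-1). \tag{4}$$
The acyclic orientations of $H$ in which every vertex of $I$ is a sink correspond, by restriction, to the acyclic orientations of $H-I$. So expanding the product gives
$$\sum_{\delta}\prod_{v\in\operatorname{Sink}(\delta)}\bigl(1-q^{w(v)}\bigr)=\sum_I q^{w(I)}(-1)^{|I|}a(H-I). \tag{5}$$
It therefore suffices to prove, for all $H$, Stanley's identity
$$\chi_H(-1)=(-1)^{|V(H)|}a(H). \tag{6}$$

Let $H$ have at least one vertex, and put $q=1$. The left side of (4) becomes $\chi_H(0)=0$. The left side of (5) also vanishes, since every acyclic orientation has a sink. Thus both sides of (6) satisfy the recursion $F(H)=-\sum_{I\ne\varnothing}F(H-I)$. Both equal $1$ on the graph with no vertices, so they agree. ∎

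### Recognizing the layers

**Lemma 4.** *Let $\gamma$ be an acyclic orientation of $G$. Let $U_0=\varnothing$, and for $1\le i\le\ell$ let $U_i$ be a vertex set such that $w(U_i)\ge r_i$ and every arc starting in $U_i$ ends in $U_{i-1}$. Then $U_i=L_1\cup\dots\cup L_i$ and $w(U_i)=r_i$ for $1\le i\le\ell$.*

*Proof.* We have $U_i\subseteq L_1\cup\dots\cup L_i$ by induction: deleting the first $i-1$ layers deletes $U_{i-1}$, so every remaining vertex of $U_i$ is then a sink. Sort the weights of the layers into an allowable partition $\nu$. Then
$$r_i\le w(U_i)\le w(L_1\cup\dots\cup L_i)\le\nu_1+\dots+\nu_i\qquad(1\le i\le\ell).$$
Maximality forces equality throughout. Since weights are positive, the inclusions are equalities too. ∎

### Proof of Theorem 1

Apply $\Phi$ to Lemma 2 and put $q=1-t$. Each $\bar\lambda$ that occurs has size $d-r$ and has $\lambda'_{\ell+1}$ parts. So (3) and Lemma 3 give
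$$(-1)^{d-r}\sum_{j\ge0}\sigma_{\mu,j}\,t^j=\sum_{A\in\mathcal A}(-1)^{n-|A|}\sum_{\delta}\ \prod_{v\in\operatorname{Sink}(\delta)}\bigl(1-(1-t)^{w(v)}\bigr), \tag{7}$$
where $\delta$ runs over the acyclic orientations of $G-A$. By the binomial theorem,
$$1-(1-t)^{w(v)}=\sum_{\varnothing\ne T(v)\subseteq\omega(v)}(-1)^{|T(v)|-1}\,t^{|T(v)|}.$$
Taking the coefficient of $t^j$ in (7) therefore gives
$$\sigma_{\mu,j}=(-1)^{d-n}\sum_{(A,\delta,T)}(-1)^{\,r+j-|A|-|\operatorname{Sink}(\delta)|}, \tag{8}$$
where $T$ selects a nonempty set of labels at each sink of $\delta$, with $j$ labels in all. It remains to match these triples with the pairs in (1).

Given $(\gamma,S)$, let $U_i$ be the set of vertices that lose a label in the first $i$ rounds, for $i\le\ell$. These rounds remove $r_i$ labels, so $w(U_i)\ge r_i$. A vertex loses a label only after all its out-neighbours have been deleted in earlier rounds, so Lemma 4 applies. It shows that the first $i$ rounds remove exactly the labels of $L_1\cup\dots\cup L_i$. Take $A=(L_1,\dots,L_\ell)\in\mathcal A$, let $\delta$ be the restriction of $\gamma$ to $G-A$, and let $T$ be the last round of $S$.

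Conversely, given $(A,\delta,T)$, put $A_{\ell+1}=V(G-A)$. Extend $\delta$ by directing every edge between $A_i$ and $A_k$, for $i<k$, towards $A_i$. This orientation $\gamma$ is acyclic. It is the only extension of $\delta$ whose first $\ell$ layers could be $A_1,\dots,A_\ell$, and Lemma 4 with $U_i=A_1\cup\dots\cup A_i$ shows that they are. Let $S$ remove all labels of $A_i$ in round $i\le\ell$, and remove $T$ in the last round.

These constructions are mutually inverse, and $|A|+|\operatorname{Sink}(\delta)|=|L_1|+\dots+|L_{\ell+1}|$. Hence (8) is (1). ∎

**Example.** The example in [5, §3.3] is a triangle with weights $2,2,3$ and a pendant vertex of weight $2$ attached to the vertex of weight $3$. For $\mu=(4)$ there are two choices of $A$, each leaving an edge with weights $2$ and $3$. Equation (7) gives $\sum_j\sigma_{4,j}t^j=-10t+8t^2-2t^3$, which agrees with the value $\sigma_{4,3}=-2$ computed there.

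## 4. A by-product: the two-column conjecture

Crew and Zhang [5, §4.1] conjectured a formula for $\sigma_{\mu,j}$ when $\mu$ has one part but need not be maximal. Their main intended application is to unweighted claw-free graphs. The substitution above, with two variables in place of $q$, proves that case.

For an acyclic orientation and a set $B\subseteq L_2$, let $N(B)$ be the set of neighbours of $B$ in $L_1$.

**Theorem 5.** *If $G$ is a simple claw-free graph with all weights $1$, then*
$$\sum_\lambda c_\lambda\, s^{\lambda'_1}t^{\lambda'_2}=\sum_\gamma s^{|L_1|}\prod_M\ \sum_{B\subseteq M\cap L_2}(-1)^{|B|}(1-t)^{\min(|B|,|N(B)|)}. \tag{9}$$
*Here $\gamma$ runs over the acyclic orientations of $G$, and $M$ over the components of $G[L_1\cup L_2]$.*

This is the conjecture for these graphs in generating-function form. In [5], for each $M$ meeting $L_2$, one chooses a nonempty $B\subseteq M\cap L_2$ and a nonempty subset $R$ of a fixed set of size $\min(|B|,|N(B)|)$. This choice contributes $(-1)^{|R|-|B|}t^{|R|}$, and summing over the choices gives the inner sum in (9). A component missing $L_2$ involves no choice, as in the worked example in [5, §4.2].

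*Proof.* An induced bipartite subgraph of $G$ has maximum degree at most $2$, so its components are paths and even cycles. Put
$$g(2k)=2\,s^k(t-1)^k,\qquad g(2k+1)=(s-1)\,s^k(t-1)^k.$$
We show that both sides of (9) equal
$$\sum_{U:\ G[U]\text{ bipartite}}a(G-U)\prod_{C\text{ a component of }G[U]}g(|C|). \tag{10}$$

*The left side.* Choose $y,z$ with $y+z=1-s$ and $yz=s(t-1)$. Evaluating $f(y,z,1^m)$ at $m=-1$ sends $e_1$ to $-s$, and sends $e_k$ to $(-1)^kst$ for $k\ge2$. So it sends $(-1)^nX_G$ to the left side of (9). Choosing the set $U$ of vertices coloured $y$ or $z$, and using (6), we see that this value is also
$$\sum_U a(G-U)\,(-1)^{|U|}X_{G[U]}(y,z).$$
Only bipartite $G[U]$ contribute. Including the sign, a component with $2k$ vertices gives the factor $2(yz)^k$, and one with $2k+1$ vertices gives $-(y+z)(yz)^k$. This is (10).

*The right side.* For $B\subseteq M\cap L_2$ we have
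$$\min(|B|,|N(B)|)=\sum_C\lfloor |C|/2\rfloor,$$
summed over the components $C$ of $G[B\cup N(B)]$. This is clear if no $C$ has a strict majority of its vertices in $B$. If some $C$ does, it is a path with both ends in $B$. Its ends have no further neighbours in $M$, and its interior vertices already have degree $2$. Thus $C=M$, and the equality holds again.

Now multiply out the product in (9), so that $B$ ranges over all subsets of $L_2$, and expand
$$s^{|L_1|}=s^{|N(B)|}\sum_{I\subseteq L_1\setminus N(B)}(s-1)^{|I|}.$$
Group the triples $(\gamma,B,I)$ by $U=B\cup N(B)\cup I$. The graph $G[U]$ is bipartite, and $I$ is its set of isolated vertices. Edges inside $U$ point away from $B$, and edges between $U$ and its complement point into $U$. So a triple with given $U$ amounts to an arbitrary acyclic orientation of $G-U$, together with a choice of side $C\cap B$ in each component $C$ of $G[U]$ that has an edge.

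An isolated vertex contributes $s-1=g(1)$. Any other component contributes $(-1)^{|C\cap B|}s^{|C\setminus B|}(1-t)^{\lfloor|C|/2\rfloor}$, and the sum of this over its two sides is $g(|C|)$. This is (10) again. ∎

**The weighted conjecture is false as stated.** Take an edge $uv$ with $w(u)=1$ and $w(v)=3$, together with an isolated vertex of weight $1$. The conjecture's hypothesis ("$s$-allowability") here asks only that $\mu\le1$ or $\mu\ge3$, so $\mu=3$ qualifies. We have
$$X_G=e_1m_{31}=e_{2111}-2e_{221}-e_{311}+4e_{41},$$
so $\sigma_{3,2}=-2$. But if the first round removes three labels, then $v$ is a sink and loses exactly two. The vertex $u$ is not uncovered, so the second round removes only one label. The conjectured sum for $(\mu,j)=(3,2)$ is therefore empty.
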